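\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Collapse and its arrest in the cylindrical nonlinear Schr\"{o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The envelope of a radially polarized beam obeys a nonlinear Schr\"{o}dinger equation with the potential $\gamma/r^{2}$, $\gamma=-1$, and it has been suggested that a potential of the opposite sign might prevent self-focusing collapse. We prove that it does. If $\gamma>0$ and the axis absorbs any fraction of the wave falling on it, then no axisymmetric beam collapses, whatever its power. The threshold $\gamma=0$ is sharp. The proof also gives a necessary and sufficient condition for collapse at $\gamma=0$ and $\gamma=-1$: the time integral of the squared on-axis field, which for radial polarization is the longitudinal one, must diverge.
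\end{abstract}

\maketitle

The nonlinear Schr\"{o}dinger equation (NLS) with an inverse-square potential,
\begin{align}
\label{NLS}
\i\psi_{\tau}+\left(\Delta_{r}+\gamma r^{-2}\right)\psi+\beta|\psi|^{2}\psi=0,
\end{align}
where $\Delta_{r}=\partial_{r}^{2}+r^{-1}\partial_{r}$ and $\beta=\pm1$, governs the envelope $\psi$ of an axisymmetric beam in a Kerr medium. For $\gamma=0$, $\beta=1$ it is the classical model of self-focusing \cite{Chiao}. Its solutions disperse below a critical power \cite{Weinstein,KTV} and may collapse in finite time above it \cite{Vlasov}. The rate of collapse is understood near the threshold \cite{MR} and has recently been bounded at arbitrary power \cite{KK}. Krechetnikov \cite{K} showed that for a radially polarized wavepacket Maxwell's equations lead to $\gamma=-1$ instead. The same value arises for a vortex of unit charge, which has a larger critical power \cite{FG} but collapses in a similar way \cite{SZ}. In three or more dimensions, attractive potentials weaker than the Hardy constant lower the critical power \cite{CG,Liu}. In all these settings a sufficiently powerful beam can collapse. From a variance identity, Ref.~\cite{K} suggested that $\gamma>0$ might prevent the singularity, and left the question open.

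In the plane the Hardy constant is zero. Any $\gamma>0$ therefore makes the wave fall to the center \cite{Case}, the energy is unbounded below, and the variational theory does not apply. Previous work in this regime concerns the linear operator \cite{Nelson,DR} and states supported by repulsive nonlinearities \cite{SM}. As for losses, damping distributed over the medium arrests collapse if it is at least cubic \cite{Damping}, while weak linear damping does not \cite{Darwich}. We will show that for $\gamma>0$ a linear loss confined to the axis suffices, however weak it is.

The mechanism can be seen from a heuristic argument. Let $\gamma=\nu^{2}$, $\nu>0$. Near the axis the solution is the sum of an ingoing and an outgoing wave,
\begin{align}
\label{BC}
\psi\simeq a(\tau)r^{-\i\nu}+b(\tau)r^{\i\nu},\qquad b=\varrho\,a,
\end{align}
and a reflection coefficient $\varrho$ must be prescribed. Thus the term $\gamma|\psi(\tau,0)|^{2}$ in the variance identity of \cite{K} is undefined for $\gamma>0$; for $\gamma<0$ it vanishes, since finite energy forces $\psi=0$ on the axis. If $|\varrho|<1$, the power $\int|\psi|^{2}r\,\d r$ decreases at the rate
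\begin{align*}
\sigma|a|^{2},\qquad \sigma=2\nu(1-|\varrho|^{2}).
\end{align*}
A beam $\psi\sim L^{-1}\phi(r/L)$ of width $L(\tau)$ then loses power at a rate proportional to $L^{-2}$. Collapse at $\tau_{*}$ requires $L^{2}\lesssim\tau_{*}-\tau$, so the total loss would be infinite. This is not a proof, because a powerful beam could form rings and keep the axis dark. Our main task is to exclude that possibility.

Every real $\gamma$ is produced by Maxwell's equations in a graded medium. Let the permittivity outside a thin core be proportional to $1+g/(k_{0}r)^{2}$, where $k_{0}$ is the carrier wavenumber; inverse-square grading around an absorbing core is familiar from optical black holes \cite{NK}. A monochromatic field $E(r,z)\boldsymbol{e}_{\varphi}$ is divergence-free, and the vector Laplacian acts on it as $\partial_{z}^{2}+\Delta_{r}-r^{-2}$. Setting $E\propto\varepsilon\,\psi(\varepsilon^{2}k_{0}z/2,\varepsilon k_{0}r)e^{\i k_{0}z}$ and neglecting the third harmonic, we obtain \eqref{NLS}, up to $\mathcal{O}(\varepsilon^{2})$, with
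\begin{align*}
\gamma=g-1.
\end{align*}
For radial polarization the grading, being $\mathcal{O}(\varepsilon^{2})$, enters only the final solvability condition of \cite{K} and gives the same $\gamma$. For a uniformly polarized beam $\gamma=g$. A small core of radius $r_{c}$ on which $r\psi_{r}=-\i\nu Z\psi$ yields \eqref{BC} with $\varrho=r_{c}^{-2\i\nu}(1-Z)/(1+Z)$, so $|\varrho|<1$ exactly when the core is lossy, $\Re Z>0$. This reduction is formal, like that of \cite{K}, and is not used in what follows.

To state the results, put
\begin{align*}
\mathcal{S}(J)=\int_{J}\!\int_{0}^{\infty}\!|\psi|^{4}r\,\d r\,\d\tau,\quad
M=\max\Big\{1,\int_{0}^{\infty}\!|\psi_{0}|^{2}r\,\d r\Big\},
\end{align*}
where $\psi_{0}=\psi(0,\cdot)$. Below, $C$ and $c$ are positive constants depending only on $\gamma$ and $|\varrho|$ unless stated otherwise.

(I) \textit{Let $\gamma>0$, $|\varrho|<1$, and $\beta=\pm1$. For every $\psi_{0}$ of finite power, the problem \eqref{NLS}, \eqref{BC} has a unique solution for all $\tau\ge0$, and}
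\begin{align}
\label{main}
\mathcal{S}([0,\infty))\le\exp\left(CM^{120}\right).
\end{align}
\textit{The evolution is asymptotically linear. If $\sqrt{r}\,\psi_{0}$ lies in the domain $\mathcal{D}$ of the linear operator, then $|\psi|$ is bounded uniformly in $r$ and $\tau$.}

(II) \textit{Let $\gamma=-m^{2}$ with $m=0$ or $1$, and let $\psi_{0}e^{\i m\varphi}$ belong to all Sobolev spaces $H^{s}(\mathbb{R}^{2})$. Put $a=\lim_{r\to0}r^{-m}\psi$. A solution on $[0,\tau_{*})$, $\tau_{*}<\infty$, collapses at $\tau_{*}$ if and only if}
\begin{align}
\label{criterion}
\int_{0}^{\tau_{*}}|a(\tau)|^{2}\d\tau=\infty.
\end{align}
For $m=1$, which is the equation of \cite{K}, $2a$ is the value of $\psi_{r}+\psi/r$ on the axis and is proportional to the longitudinal electric field there. The class of solutions in (I), the domain $\mathcal{D}$, and asymptotic linearity are made precise below.

We begin the proof of (I) with the linear problem. For $w=\sqrt{r}\,\psi$, equation \eqref{NLS} reads
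\begin{align}
\label{w}
\i w_{\tau}=Hw+f,\qquad H=-\partial_{r}^{2}-q,
\end{align}
with $q=(\gamma+\frac14)r^{-2}$ and $f=-\beta|w|^{2}w/r$. We write $\|\cdot\|$ for the norm in $L^{2}(\d r)$ and $\|\cdot\|_{p}$ for the $L^{p}$ norm in $\tau$ at fixed $r$; suprema over $r$ are essential. If $w,Hw\in L^{2}(\d r)$, then $w=\sqrt{r}(ar^{-\i\nu}+br^{\i\nu})+o(r^{3/2})$, and the derivative of the remainder is $o(r^{1/2})$ \cite{DR}. The domain $\mathcal{D}$ consists of such $w$ with $b=\varrho a$. Integration by parts gives, for $v,w\in\mathcal{D}$,
\begin{align}
\label{forms}
2\Im\!\int\overline{w}Hw\,\d r=-\sigma|a|^{2},\ \ \int vHw\,\d r=\!\int wHv\,\d r.
\end{align}

For $\Im\omega\ge0$, $\omega\ne0$, write $\omega=-\kappa^{2}$ with $-\pi/2\le\arg\kappa\le0$, and $k=|\kappa|$. Let $r_{<}$, $r_{>}$ be the smaller and the larger of $r,r'$, and $d=|r-r'|$. The Green's function of $H-\omega$ is (cf.\ \cite{DR})
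\begin{align}
\label{G}
G=\sqrt{rr'}\,\frac{I_{-\i\nu}(\kappa r_{<})+\zeta I_{\i\nu}(\kappa r_{<})}{1+\zeta}\,K_{\i\nu}(\kappa r_{>}),
\end{align}
where $\zeta=\varrho\,(\kappa/2)^{-2\i\nu}\Gamma(1+\i\nu)/\Gamma(1-\i\nu)$. Since $|\zeta|=|\varrho|e^{2\nu\arg\kappa}\le|\varrho|<1$, the denominator stays away from zero. With $s_{k}(r)=\min\{1,kr\}$, the asymptotics of Bessel functions at zero and infinity \cite{DLMF} give
\begin{align}
\label{Gbound}
|G|\le Ck^{-1}\left[s_{k}(r_{<})s_{k}(r_{>})\right]^{1/2}e^{-d\Re\kappa}.
\end{align}
For $\omega>0$ they also give
\begin{align}
\label{symbol}
kG=\sum_{\pm}e^{\i k(r_{>}\pm r_{<})}h_{\pm},\quad |h_{\pm}|+k|\partial_{k}h_{\pm}|\le C.
\end{align}
By \eqref{Gbound}, $G$ is the kernel of a bounded inverse of $H-\omega$ when $\Re\kappa>0$. Hence, by \eqref{forms} and the Lumer-Phillips theorem, $U(\tau)=e^{-\i H\tau}$ is a contraction semigroup equal to its transpose.

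On an interval $J$ starting at $\tau_{1}$ we interpret \eqref{w} as
\begin{align}
\label{Duhamel}
w=U(\tau-\tau_{1})w_{1}+Df,\ \ Df=-\i\!\int_{\tau_{1}}^{\tau}\!U(\tau-\tau')f\,\d\tau'.
\end{align}
For $w_{1}\in\mathcal{D}$ and smooth compactly supported $f$ this is a classical solution, and
\begin{align}
\label{balance}
\frac{\d}{\d\tau}\|w\|^{2}=-\sigma|a|^{2}+2\Im\int\overline{w}f\,\d r.
\end{align}
Take the Fourier transform $\widehat{w}=\int e^{\i\omega\tau}w\,\d\tau$ with $\Im\omega>0$ and let $\Im\omega\to0$, which \eqref{Gbound} permits by dominated convergence. We get
\begin{align*}
Df(\cdot,r)=-\int\mathsf{G}(r,r')f(\cdot,r')\,\d r',
\end{align*}
where $\mathsf{G}(r,r')$ is the Fourier multiplier in $\tau$ with symbol $G$.

We claim that
\begin{align}
\label{mult}
\|\mathsf{G}\|_{4/3\to4}\le C(r_{<}/r_{>})^{1/5},\quad \|\mathsf{G}\|_{5/4\to5}\le Cd^{-1/5}.
\end{align}
The Sobolev inequality and its dual,
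\begin{align}
\label{Sobolev}
\|v\|_{4}^{2}\le C\!\int k|\widehat{v}|^{2}\d\omega,\quad \int k^{-1}|\widehat{v}|^{2}\d\omega\le C\|v\|_{4/3}^{2},
\end{align}
together with $|G|\le C/k$, prove the first bound for $r_{>}\le2r_{<}$. In general, let $\mathsf{G}_{N}$ be the part of $\mathsf{G}$ with $N\le k<2N$, where $N$ is a power of two. Then
\begin{align*}
\|\mathsf{G}_{N}\|_{2\to2}&\le CN^{-1}s_{N}(r_{<})^{1/2},\\
\|\mathsf{G}_{N}\|_{1\to\infty}&\le CN(1+Nd)^{-1/2}.
\end{align*}
The first line is \eqref{Gbound}. So is the second, except for the contribution of $\omega>0$ when $Nd\ge1$. By \eqref{symbol}, that contribution to the convolution kernel consists of the integrals $\int_{N}^{2N}e^{\i k(r_{>}\pm r_{<})-\i k^{2}\tau}h_{\pm}\d k$. If $|\tau|\le d/(8N)$, the derivative of the phase is monotone and at least $d/2$. Otherwise its second derivative is at least $d/(4N)$ in modulus. Van der Corput's lemma \cite{Stein} gives $C(N/d)^{1/2}$ in both cases. Interpolation now yields
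\begin{align*}
\|\mathsf{G}_{N}\|_{4/3\to4}&\le Cs_{N}(r_{<})^{1/4}(1+Nd)^{-1/4},\\
\|\mathsf{G}_{N}\|_{5/4\to5}&\le CN^{1/5}(1+Nd)^{-3/10}.
\end{align*}
For $r_{>}\ge2r_{<}$ the first line sums over $N$ to at most $C(r_{<}/r_{>})^{1/4}\ln(r_{>}/r_{<})$. The second sums to $Cd^{-1/5}$. This proves \eqref{mult}.

As in \cite{KPV}, we use norms in which the time integration is performed first. With $A_{j}=[2^{j},2^{j+1})$, $j\in\mathbb{Z}$, and time norms taken over $J$, let
\begin{align*}
\|w\|_{X}^{2}&=\sum_{j}\sup_{r\in A_{j}}\|w\|_{4}^{2},\quad
\|f\|_{Y}^{2}=\sum_{j}\Big(\int_{A_{j}}\!\|f\|_{4/3}\d r\Big)^{2},\\
n_{j}(w;J)&=\Big(\int_{J}\!\int_{A_{j}}\!|w|^{4}\frac{\d r}{r}\d\tau\Big)^{1/4},\quad n(w)=\sup_{j}n_{j}(w;J).
\end{align*}
The first bound in \eqref{mult} and Young's inequality in $j$ give $\|Df\|_{X}\le C\|f\|_{Y}$. Then \eqref{balance} bounds $\|Df\|$ and the amplitude $a$ of $Df$ in terms of $\|f\|_{Y}$. Since $U$ equals its transpose, $\iint(Uw_{1})f\,\d r\,\d\tau$ is the pairing of $w_{1}$ with the final value of $\i D\widetilde{f}$, where $\widetilde{f}$ is $f$ reversed in time. Duality thus gives $\|Uw_{1}\|_{X}\le C\|w_{1}\|$. Altogether,
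\begin{align}
\label{Strichartz}
\sup_{J}\|w\|+\|w\|_{X}+\|a\|_{2}\le C\left(\|w_{1}\|+\|f\|_{Y}\right).
\end{align}
By density this defines $w$ and $a$ for all $w_{1}\in L^{2}$, $f\in Y$, and the integrated form of \eqref{balance} remains valid. By Minkowski's inequality, $\|f\|_{Y}$ in \eqref{Strichartz} may be replaced by $\int_{J}\|f\|\d\tau$.

The same steps give two further estimates. By \eqref{mult} and Young's inequality, $D$ maps $L^{4/3}(A_{j};L^{5/4}_{\tau})$ to $L^{4}(A_{j};L^{5}_{\tau})$ with norm at most $C2^{3j/10}$. Hence the norm of $Uw_{1}$ in the latter space is at most $C2^{3j/20}\|w_{1}\|$. By H\"{o}lder's inequality, for any set of times $F$,
\begin{align}
\label{short}
n_{j}(Uw_{1};F)\le C\left(4^{-j}|F|\right)^{1/20}\|w_{1}\|.
\end{align}
Next, \eqref{Gbound} and \eqref{Sobolev} give $\|\mathsf{G}\|_{2\to2}\le C\sqrt{rr'}$ and $\|\mathsf{G}\|_{4/3\to2}\le C\sqrt{r}$. Using the former for $Uw_{1}$, through \eqref{balance} and duality, and the latter for $Df$, we find
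\begin{align}
\label{axis}
\sup_{r}r^{-1/2}\|w\|_{2}\le C\Big(\|w_{1}\|+\int\|f\|_{4/3}\d r\Big).
\end{align}

We now return to $f=-\beta|w|^{2}w/r$. H\"{o}lder's inequality gives
\begin{subequations}
\begin{align}
\label{cubic}
&\|v_{1}v_{2}v_{3}/r\|_{Y}\le n(v_{1})\,n(v_{2})\,\|v_{3}\|_{X},\\
\label{cubic1}
&\int\|v_{1}v_{2}v_{3}\|_{4/3}\frac{\d r}{r}\le\|v_{1}\|_{X}\|v_{2}\|_{X}\|v_{3}\|_{X},\\
\label{Sn}
&n(w)^{4}\le\mathcal{S}(J)\le n(w)^{2}\|w\|_{X}^{2}.
\end{align}
\end{subequations}
By a solution we mean a function $w$, continuous in $\tau$ with values in $L^{2}$, that lies in $X$ and satisfies \eqref{Duhamel} on compact intervals. The usual critical local theory \cite{Cazenave} applies. Indeed, $n(Uw_{1})\to0$ as $|J|\to0$, so \eqref{Strichartz} and \eqref{cubic} make \eqref{Duhamel} a contraction on a small ball of $X$ around $Uw_{1}$. This gives a unique maximal solution. Since $\Im\overline{w}f=0$,
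\begin{align}
\label{power}
\|w(T)\|^{2}+\sigma\int_{0}^{T}|a|^{2}\d\tau=\|w(0)\|^{2}\le M.
\end{align}
Fix $\eta=c_{1}M^{-1/2}$ with $c_{1}$ small. If $\mathcal{S}(J)\le\eta^{4}$, then \eqref{Strichartz} and \eqref{cubic} give
\begin{align}
\label{small}
\|w\|_{X}\le CM^{1/2},\quad \|Df\|_{X}\le Cn(w)^{2}M^{1/2}\le\tfrac12 n(w).
\end{align}
In particular, if $\mathcal{S}$ is finite on the whole lifespan, then $w\in X$ and $f\in Y$ there, so the solution is global. It is also asymptotically linear, in the sense that
\begin{align*}
\sup_{\tau\ge T}\|w(\tau)-U(\tau-T)w(T)\|\to0\quad\text{as }T\to\infty.
\end{align*}

To bound $\mathcal{S}$, we treat $r$ as the evolution variable and $a$ as its initial value. The tool is an inequality of Carleman type, in the spirit of those used for unique continuation \cite{Carleman} and, in the study of collapse, in \cite{KK}. Here it must hold up to the singular axis and retain the boundary term. Let $y\in\mathcal{D}$ have amplitude $a$ and solve $(\omega-H)y=p$ with real $\omega\ne0$. Then for all $\lambda>0$
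\begin{align}
\label{ODE}
|y(r)|\le\frac{Ce^{\lambda r}|a|}{(k+\lambda)^{1/2}}+\frac{C}{k+\lambda}\int_{0}^{\infty}\!e^{\lambda(r-r')}|p(r')|\,\d r'.
\end{align}
If $\omega<-\lambda^{2}$, this follows from $y=-\int Gp\,\d r'$ and \eqref{Gbound}. If $\omega\ge-\lambda^{2}$, we integrate from the axis:
\begin{align}
\label{Volterra}
y=a\,u(r)+\int_{0}^{r}V(r,r')p(r')\,\d r'.
\end{align}
Here $u$ and $V$ solve the homogeneous equation in $r$. The function $u$ satisfies \eqref{BC} with unit amplitude, while $V=0$, $V_{r}=1$ at $r=r'$. Since $q$ is positive and decreasing, $V_{r}^{2}+(q+\omega)V^{2}$ decreases for $r>r'$, so $V_{r}^{2}+\omega V^{2}\le1$. Also, $u$ is $\Gamma(1-\i\nu)(\kappa/2)^{\i\nu}\sqrt{r}$ times the numerator in \eqref{G}. Therefore
\begin{align*}
|V|\le\min\{d,k^{-1}\}e^{d\Re\kappa},\quad |u|^{2}\le C\min\{r,k^{-1}\}e^{2r\Re\kappa}.
\end{align*}
The integral in \eqref{Volterra} is $o(r^{3/2})$, so it does not alter the amplitudes. In the present case $\Re\kappa\le\min\{k,\lambda\}$. Considering $k\ge\lambda/2$ and $k<\lambda/2$ separately, we see that $\min\{x,k^{-1}\}e^{-(\lambda-\Re\kappa)x}\le C/(k+\lambda)$ for $x>0$. This proves \eqref{ODE}.

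For $\Lambda\ge1$ define $\|v\|_{*}^{2}=(2\pi)^{-1}\int(k+\Lambda)|\widehat{v}|^{2}\d\omega$, so that $\|v\|_{4}\le C\|v\|_{*}$ and $\Lambda^{1/2}\|v\|_{2}\le\|v\|_{*}$. Let $\theta(\tau)$ be Lipschitz, with $0\le\theta\le1$, and supported in a compact interval $J$ on which $w$ is a solution. Apply \eqref{ODE} to the Fourier transform of $\theta w$, whose source is $\theta f+\i\theta'w$. Multiply by $(k+\Lambda)^{1/2}$, take the $L^{2}(\d\omega)$ norm, and use Minkowski's inequality and \eqref{Sobolev}. For $\Lambda\le\lambda\le2\Lambda$ we obtain
\begin{multline}
\label{Carleman}
\|\theta w(r)\|_{*}\le Ce^{\lambda r}\|a\|_{2}\\
+C\!\int_{0}^{\infty}\!e^{\lambda(r-r')}\Big(\|\theta f\|_{4/3}+\Lambda^{-1/2}\|\theta'w\|_{2}\Big)\d r'.
\end{multline}
The computation is legitimate for classical solutions of \eqref{Duhamel}. It extends to our solutions by \eqref{Strichartz} and Fatou's lemma, because $\int\|f\|_{4/3}\d r$ is finite by \eqref{cubic1} and dominates $\|f\|_{Y}$. In particular, the left side of \eqref{Carleman} is bounded on bounded sets of $r$.

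We can now show that a dark axis implies a dark neighborhood. Let
\begin{align*}
\mathcal{Z}(J)=\int_{0}^{\infty}\|w\|_{4}^{2}\,\frac{\d r}{r}\le\|w\|_{X}^{2},
\end{align*}
and let $J_{\epsilon}$ be the set of points of $J$ at distance at least $\epsilon$ from its ends. We claim that there are constants $c_{0}$, $C_{0}$ with the following property. If $\mathcal{Z}(J)\le c_{0}$, $\|w\|_{X}\le CM^{1/2}$, $0<\epsilon<1$, and $\Lambda=C_{0}\epsilon^{-2}$, then
\begin{align}
\label{dark}
\sup_{r\le1}\|w\|_{L^{4}(J_{\epsilon})}\le C\left(e^{2\Lambda}\|a\|_{L^{2}(J)}+e^{-\Lambda}M^{1/2}\right).
\end{align}
Take $\theta=\chi^{\Lambda}$, where $\chi=\min\{1,\mathrm{dist}(\tau,\partial J)/\epsilon\}$ on $J$. Then $\theta=1$ on $J_{\epsilon}$, and $\theta'$ is supported in a set of length at most $2\epsilon$. For any $0<\delta\le1$ we have $|\theta'|\le(\Lambda/\epsilon)(\theta/\delta+\delta^{\Lambda-1})$. Consequently,
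\begin{align}
\label{sources}
\Lambda^{-1/2}\|\theta'w\|_{2}&\le(\epsilon\delta)^{-1}\|\theta w\|_{*}+C\Lambda\delta^{\Lambda-1}M^{1/2},\\
\|\theta f\|_{4/3}&\le Cr^{-1}\|w\|_{4}^{2}\|\theta w\|_{*}.\nonumber
\end{align}
Let $\Phi(r)=\Lambda(2r-r^{2}/4)$. For each $r\le2$ we use \eqref{Carleman} with $\lambda=\Phi'(r)\in[\Lambda,2\Lambda]$. For $r'\le2$,
\begin{align*}
\lambda(r-r')=\Phi(r)-\Phi(r')-\Lambda(r-r')^{2}/4,
\end{align*}
and there we apply \eqref{sources} with $\delta=e^{-3}$. For $r'\ge2$ we have $\lambda(r-r')\le\Phi(r)-3\Lambda-\Lambda(r'-2)$, and the bracket in \eqref{Carleman} is at most $CM^{1/2}(\Lambda+\|w\|_{4}^{2}/r')$. Hence the finite quantity $W=\sup_{r\le2}e^{-\Phi}\|\theta w\|_{*}$ satisfies
\begin{align*}
W\le C\|a\|_{2}+C\Big(c_{0}+\frac{1}{\epsilon\Lambda^{1/2}}\Big)W+C\Lambda e^{-3\Lambda}M^{1/2},
\end{align*}
where the factor $\Lambda^{-1/2}$ comes from integrating the Gaussian. For small $c_{0}$ and large $C_{0}$ the middle term is absorbed. Since $\Phi\le7\Lambda/4$ for $r\le1$, \eqref{dark} follows.

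The scaling $\psi\mapsto R\psi(R^{2}\tau,Rr)$ with $R=2^{j+1}$ preserves $|\varrho|$, $\|a\|_{2}$, $\mathcal{Z}$, and the norm of $X$. Thus the right side of \eqref{dark} also bounds $n_{j}(w;J_{\epsilon R^{2}})$, for every $j$. Suppose in addition that $\mathcal{S}(J)\le\eta^{4}$. The rest of $J$ has length at most $2\epsilon R^{2}$. There we estimate $Uw_{1}$ by \eqref{short} and $Df$ by \eqref{small}. Taking the supremum over $j$ and using $e^{-\Lambda}\le\epsilon^{1/20}$, we arrive at
\begin{align}
\label{observe}
n(w)\le C\left(e^{2\Lambda}\|a\|_{L^{2}(J)}+\epsilon^{1/20}M^{1/2}\right).
\end{align}

It remains to count intervals, as in \cite{Bourgain}. Let $\mathcal{S}(J')=\eta^{4}$, so that $\mathcal{Z}(J')\le CM$ by \eqref{small}. For any partition of $J'$ into intervals $J_{l}$, Minkowski's inequality gives $\sum_{l}\mathcal{Z}(J_{l})^{2}\le\mathcal{Z}(J')^{2}$. Since $\mathcal{Z}$ depends continuously on the endpoints, $J'$ splits into at most $CM^{2}$ intervals with $\mathcal{Z}\le c_{0}$. On one of them $\mathcal{S}\ge cM^{-4}$, and so $n(w)\ge cM^{-5/2}$ by \eqref{Sn}. Choose $\epsilon$ to be a small constant times $M^{-60}$. The last term in \eqref{observe} is then at most half of this lower bound, and $\Lambda\le CM^{120}$. Therefore
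\begin{align}
\label{quantum}
\int_{J'}|a|^{2}\d\tau\ge\exp\left(-CM^{120}\right).
\end{align}
By \eqref{power}, there are at most $\sigma^{-1}M\exp(CM^{120})$ disjoint intervals $J'$. This proves \eqref{main}, and with it global existence and asymptotic linearity.

Finally, let $w_{0}=\sqrt{r}\,\psi_{0}\in\mathcal{D}$; in this paragraph constants may depend on $w_{0}$. Then $\psi_{0}$ is bounded, so the time-independent function $w_{0}$ solves \eqref{w} up to an error in $L^{2}(\d r)$. By \eqref{Strichartz} and \eqref{cubic}, $\|w(h)-w_{0}\|\le Ch$ for small $h$. By \eqref{main}, $[0,\infty)$ splits into finitely many intervals on which both $w$ and $w(\cdot+h)$ have small $\mathcal{S}$, and their number is bounded independently of $h$. Applying the same estimates on each gives $\|w(\cdot+h)-w\|_{X}\le Ch$ on $[0,\infty)$. Now \eqref{axis} and \eqref{cubic1}, applied to $w$ and to this difference, bound $\|\psi\|_{2}$ and $\|\psi_{\tau}\|_{2}$ uniformly in $r$. Since $|\psi|^{2}\le2\|\psi\|_{2}\|\psi_{\tau}\|_{2}$, the proof of (I) is complete.

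For (II), note that $\psi e^{\i m\varphi}$ solves the Cartesian NLS and stays smooth as long as $\mathcal{S}$ is finite \cite{Cazenave}. If there is no collapse, $a$ is continuous up to $\tau_{*}$ and \eqref{criterion} fails. For the converse we repeat the argument above. Now $H$ is self-adjoint, $\sigma=0$, and $G=\sqrt{rr'}I_{m}(\kappa r_{<})K_{m}(\kappa r_{>})$. This kernel obeys \eqref{symbol}, and obeys \eqref{Gbound} without the factor $s_{k}(r_{>})$, which was needed only for \eqref{axis}. So \eqref{mult}, \eqref{short}, \eqref{small}, and \eqref{Strichartz} without the term $\|a\|_{2}$ remain valid. Moreover, $w\in X$ on compact subintervals of $[0,\tau_{*})$ because $\int\|f\|\d\tau$ is finite there. No approximation is needed in \eqref{Carleman}, as $w$ is smooth. For $m=0$ the function $q$ is still positive and decreasing, $u=\sqrt{r}I_{0}(\kappa r)$, and \eqref{quantum} follows unchanged.

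For $m=1$ we need a weight. We claim that, for $\lambda\ge1$, \eqref{ODE} holds with $y/s_{\lambda}$ and $p/s_{\lambda}$ in place of $y$ and $p$. In \eqref{Volterra} we now have $u=2\kappa^{-1}\sqrt{r}I_{1}(\kappa r)$ and
\begin{align*}
V=\sqrt{rr'}\left[I_{1}(\kappa r)K_{1}(\kappa r')-K_{1}(\kappa r)I_{1}(\kappa r')\right].
\end{align*}
Both are power series in $-\omega$ with nonnegative coefficients, as is seen by iterating the Volterra equation from $\omega=0$. For $k<\lambda$ they are thus dominated by their values at $\omega=-\lambda^{2}$, and we may assume $k\ge\lambda$. The Bessel asymptotics give
\begin{align*}
|u|&\le Ck^{-3/2}s_{k}(r)e^{r\Re\kappa},\\
|V|&\le Ck^{-1}e^{d\Re\kappa}s_{k}(r)/s_{k}(r'),\\
|G|&\le Ck^{-1}e^{-d\Re\kappa}s_{k}(r_{<})/s_{k}(r_{>}).
\end{align*}
The ratio $\xi=s_{k}/s_{\lambda}$ is nonincreasing in $r$ and lies between $1$ and $k/\lambda$, which settles the case $\omega\ge-\lambda^{2}$. For $\omega<-\lambda^{2}$ the weight is harmless when $r'<r$. When $r'>r$ we use
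\begin{align*}
\xi(r)/\xi(r')\le\min\{k/\lambda,\,1+kd\}\le2e^{(k-\lambda)d}.
\end{align*}
This proves the claim.

In the proof of \eqref{dark} we then set $W=\sup_{r\le2}e^{-\Phi}\|\theta w\|_{*}/s_{\Lambda}$, which is finite by smoothness, and take $\delta=e^{-3}s_{\Lambda}(r')^{1/2}$. For $\Lambda\ge3$ we have $\delta^{\Lambda-1}/s_{\Lambda}\le e^{3-3\Lambda}$, and the integral of the Gaussian against $s_{\Lambda}^{-1/2}$ is still at most $C\Lambda^{-1/2}$. Hence \eqref{dark} holds. The scaling now multiplies $\|a\|_{2}$ by $R$, but $J_{\epsilon R^{2}}$ is empty unless $\epsilon R^{2}\le\tau_{*}$. We therefore obtain \eqref{quantum} with its right side divided by $1+\tau_{*}$. For both values of $m$, if the integral in \eqref{criterion} is finite, there are only finitely many disjoint intervals $J'$. Then $\mathcal{S}([0,\tau_{*}))<\infty$ and no collapse occurs. This proves (II).

Standing waves show that the hypotheses of (I) cannot be dropped. For $\gamma\le0$ and $\beta=1$, maximize $\int\phi^{4}r\,\d r$ at a fixed value of $\int[\phi_{r}^{2}+(1-\gamma r^{-2})\phi^{2}]r\,\d r$. The maximum is attained, since radial $H^{1}(\mathbb{R}^{2})$ embeds compactly in $L^{4}$ \cite{Strauss}, and a multiple of the maximizer gives a standing wave $e^{\i\tau}\phi(r)$. Its lens transform \cite{Talanov},
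\begin{align*}
\psi=\frac{1}{\tau_{*}-\tau}\,\phi\Big(\frac{r}{\tau_{*}-\tau}\Big)\exp\frac{\i(4-r^{2})}{4(\tau_{*}-\tau)},
\end{align*}
collapses at $\tau_{*}$. Thus, for an absorbing axis, a focusing axisymmetric beam can collapse if and only if $\gamma\le0$.

For $\gamma>0$ and $|\varrho|=1$, variation of constants from infinity is a contraction in the norm $\sup e^{r}|\phi|$. It produces a real bounded profile $\phi$ close to a small multiple of $K_{\i\nu}(r)$. Its amplitudes satisfy $b=\overline{a}$, and rescaling adjusts the phase of $b/a$ to that of $\varrho$. The resulting standing wave has $\mathcal{S}=\infty$, so \eqref{main} fails without absorption. Whether a perfectly reflecting axis permits a finite-time singularity remains open.

We have not optimized the exponent in \eqref{main}. The proof of (I) uses only the cubic bounds on $f$ and the identity $\Im\overline{w}f=0$, so it applies equally to mixtures of radial and azimuthal polarization in a lossless isotropic Kerr medium. It does rely on axial symmetry, and does not exclude the collapse of filaments away from the axis. Within that symmetry, a graded medium with a lossy core imposes no critical power on a radially polarized beam in the model \eqref{NLS}, \eqref{BC} as soon as $g>1$.

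\end{document}
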